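\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\theoremstyle{definition}
\newtheorem{para}{}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\too}{\longrightarrow}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title{Unramified Witt rings and the Milnor question}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
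We settle the unramified Milnor question for smooth projective complex varieties: the map
$I^{n}_{\nr}(X)\to H^{n}_{\nr}(X,\Z/2)$ is onto for all such $X$ of dimension $d$ if and only if
$n\leq 1$ or $n\geq d$. We also construct a rationally connected complex variety with Brauer
group $\Z/2$ whose unramified Witt ring is trivial.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $F$ be a field of characteristic $\neq 2$ and $I(F)$ the fundamental ideal of its Witt ring.
By the Milnor conjecture, proved by Voevodsky~\cite{Vo03} and by Orlov, Vishik and
Voevodsky~\cite{OVV07}, there are surjections $e_{n}:I^{n}(F)\to H^{n}(F,\Z/2)$ with kernel
$I^{n+1}(F)$. If $F$ is the function field of a smooth variety $X$ they restrict to maps
$$
e_{n}\, :\; I^{n}_{\nr}(X)\,\too\, H^{n}_{\nr}(X,\Z/2)
$$
between the subgroups of unramified elements. The {\it unramified Milnor question} asks whether
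these are still onto, see Auel's survey~\cite{Au12}. For $n=2$ it asks whether every Brauer class
of order two on $X$ is the Clifford invariant of an unramified form. The answer is yes for complex
surfaces, see Fern\'andez-Carmena~\cite{FC87}. Parimala and Sridharan~\cite{PS92,PS94} showed that
it is no for certain $p$-adic curves without a rational theta characteristic. Auel~\cite{Au15}
proved that in degree two the failure for these curves disappears once forms with values in line
bundles are allowed. Over $\C$, Totaro~\cite{To03} found nonzero differentials on Chow groups in the
spectral sequence which compares Witt groups with cohomology.

\smallbreak

The question also bears on rationality. Both the unramified Witt ring and unramified cohomology
obstruct stable rationality, and both have been used for the L\"uroth problem, see~\cite{CTO89}
and~\cite{Oj90}. A nonzero unramified Witt class of even rank has a first nonzero invariant $e_{n}$,
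and this is an unramified cohomology class. A positive answer to the Milnor question would give the
converse, so that the Witt ring would detect every variety detected by cohomology modulo two.

\smallbreak

In this article we answer the question over $\C$ in every degree and every dimension. The map
$e_{n}$ is onto for all smooth projective varieties of dimension $d$ exactly when $n\leq 1$ or
$n\geq d$ (Theorem~\ref{MilnorThm}). In particular it fails for a threefold, and three is the least
possible dimension. For $n\geq 2$ and $d\geq n+3$ it fails even if all line bundles are allowed as
coefficients (Theorem~\ref{TwistedThm}). These two results hold over every algebraically closed
field of characteristic $\neq 2$ which is not algebraic over a finite field. We then show that the
Witt ring is strictly weaker as an obstruction to rationality: there is a rationally connected
complex sixfold $X$ with $\Br(X)=\Z/2$ and $W_{\nr}(X)=W(\C)$ (Theorem~\ref{MainThm}). To our
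knowledge neither a counterexample of dimension three over an algebraically closed field, nor a
complex variety with trivial unramified Witt ring and $2$-torsion in its Brauer group, was known.

\smallbreak

The obstruction we use is that of Parimala and Sridharan, for a conic over a function field. The
classes it applies to are the exceptional unramified classes on conics, which are familiar from the
work of Kahn, Rost and Sujatha~\cite{KRS98}. To make them unramified on a projective variety we use
products of elliptic curves as Gabber does in the appendix of~\cite{CT02}, and a version of order
four of the construction of Artin and Mumford~\cite{AM72}. The main new step is the
determination of the unramified Witt classes on the product of a conic and a Severi--Brauer
threefold over the function field of a surface (Proposition~\ref{ProductProp}).

\bigbreak

\section{Unramified forms on Severi--Brauer varieties}

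\begin{para}
\label{Notation}
{\bf Notations and conventions.}
All fields contain a fixed algebraically closed field $k$ of characteristic $\neq 2$. We choose
compatible roots of unity of $2$-power order in $k$ and use them to drop Tate twists. Thus
$H^{2}(F,\Z/m)=\Br(F)[m]$ if $m$ is a power of two. We write $H^{n}(F)$ for $H^{n}(F,\Z/2)$, $(a)$
for the class of $a\in F^{\times}$ in $H^{1}$, and $\pf{a}$ for the form $\langle 1,-a\rangle$.
Varieties are integral.

\smallbreak

We use the Milnor conjecture freely, and refer to~\cite{EKM08} and~\cite{GS17} for the standard
facts on quadratic forms and central simple algebras. Among these are the following.

\smallbreak

\begin{itemize}
\item[(i)]
If $F'/F$ is a quadratic extension and $s:F'\to F$ a nonzero linear form, then the Scharlau
transfer $s_{\ast}$ maps $I^{n}(F')$ to $I^{n}(F)$, and
$e_{n}\circ s_{\ast}=\cores\circ\, e_{n}$, see Arason~\cite{Ar75}.

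\smallbreak

\item[(ii)]
If $P=\SB(A)$ is the Severi--Brauer variety of a central simple $F$-algebra $A$, then the kernel of
$\Br(F)\to\Br(F(P))$ is generated by $[A]$. The group $\Pic P$ is generated by a form of $\cO(e)$,
where $e$ is the exponent of $A$.

\smallbreak

\item[(iii)]
The map $\iota:H^{3}(F)\to H^{3}(F,\Z/4)$ is injective. Indeed $H^{2}(F)$ is generated by symbols,
and these lift to $H^{2}(F,\Z/4)$.
\end{itemize}
\end{para}

\begin{para}
\label{Residues}
{\bf Residues and specialization.}
Let $v$ be a discrete valuation on $F$, trivial on $k$, with uniformizer $\pi$ and residue field
$\kappa$. We denote by $\partial_{v}$ both the second residue $W(F)\to W(\kappa)$ and the residue in
Galois cohomology. One has $\partial_{v}I^{n}(F)\subseteq I^{n-1}(\kappa)$ and
$e_{n-1}\partial_{v}=\partial_{v}e_{n}$.

\smallbreak

There are also ring homomorphisms $s_{\pi}:W(F)\to W(\kappa)$ and
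$s_{\pi}:H^{\ast}(F)\to H^{\ast}(\kappa)$, given for units $u$ by
$\langle u\pi^{i}\rangle\mapsto\langle\bar{u}\rangle$ and $(u\pi^{i})\mapsto(\bar{u})$. They
preserve the powers of the fundamental ideal and commute with the $e_{n}$. On classes defined over
the valuation ring they are restriction to the residue field.
\end{para}

\begin{para}
\label{Unramified}
{\bf Unramified classes.}
Let $X$ be a smooth variety over $F$. We denote by $W_{\nr}(X)\subseteq W(F(X))$ and
$H^{n}_{\nr}(X)\subseteq H^{n}(F(X))$ the subgroups on which $\partial_{v}$ vanishes for every point
$v$ of codimension one, and set $I^{n}_{\nr}(X):=W_{\nr}(X)\cap I^{n}(F(X))$. By purity
$H^{1}_{\nr}(X)=H^{1}_{\text{\'et}}(X,\Z/2)$ and $H^{2}_{\nr}(X)=\Br(X)[2]$. For Witt groups we need
the theorem of Balmer and Walter~\cite{BW02}: if $Y$ is a regular integral separated noetherian
scheme of dimension $\leq 3$ on which $2$ is invertible, then $W(Y)\to W_{\nr}(Y)$ is bijective.

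\smallbreak

Let $L$ be a line bundle on $X$, with a rational section whose divisor is $\sum m_{v}v$. We call
$q\in W(F(X))$ {\it $L$-unramified} if $\partial_{v}(\langle\pi_{v}^{m_{v}}\rangle q)=0$ for all
$v$, and write $I^{n}_{\nr}(X,L)$ for the group of such classes in $I^{n}(F(X))$. The generic fiber
of a quadratic space on $X$ with values in $L$ is $L$-unramified. A change of the rational section
multiplies all forms by a scalar. Hence the subgroup
$$
e_{n}\big(I^{n}_{\nr}(X,L)\big)\,\subseteq\, H^{n}_{\nr}(X)
$$
depends only on the class of $L$ in $\Pic(X)/2$.

\medbreak

The next lemma is due to Parimala~\cite{Pa88} for conics. For Severi--Brauer varieties see
Pumpl\"un~\cite{Pu}. We include a proof, which follows Walter's treatment of projective
bundles~\cite{Wa03}.
\end{para}

\begin{para}
\label{SBLem}
{\bf Lemma.}
{\it Let $A$ be a central simple $F$-algebra of degree $2$ or $4$ and $P=\SB(A)$. Then
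$W(F)\to W_{\nr}(P)$ is surjective.}

\begin{proof}
Since $\dim P\leq 3$ we have $W_{\nr}(P)=W(P)$, and this is the triangular Witt group
$W^{0}(D^{b}(P))$ by~\cite{Ba01}. We use Balmer's localization theorem~\cite{Ba00}: for a thick
subcategory $\mathcal{B}\subseteq\mathcal{C}$ which is stable under the duality, the sequence
$W^{0}(\mathcal{B})\to W^{0}(\mathcal{C})\to W^{0}(\mathcal{C}/\mathcal{B})$ is exact.

\smallbreak

Write $\deg A=2r$. Let $\cA_{j}\subseteq D^{b}(P)$ consist of the complexes which become sums of
shifts of $\cO(j)$ over an algebraic closure. Each $\cA_{j}$ is equivalent to the bounded derived
category of a division algebra, and $2r$ consecutive ones form a semiorthogonal decomposition of
$D^{b}(P)$, see~\cite{Be09}. The duality exchanges $\cA_{j}$ and $\cA_{-j}$. So
$\cD:=\langle\cA_{1-r},\ldots ,\cA_{r-1}\rangle$ is stable under it, and
$\cT:=D^{b}(P)/\cD$ is equivalent to $\cA_{r}$.

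\smallbreak

Every object of $\cT$ is a sum of shifts of one indecomposable vector bundle $U\in\cA_{r}$, and
there are no nonzero maps between different shifts of $U$. Over the algebraic closure the Koszul
complex
$$
0\too\cO(-r)\too\cO(1-r)^{2r}\too\cdots\too\cO(r-1)^{2r}\too\cO(r)\too 0
$$
shows that the projection of $\cO(-r)$ to $\cA_{r}$ is $\cO(r)[1-2r]$. The projection commutes with
field extensions, so $U^{\vee}\simeq U[1-2r]$ in $\cT$. A symmetric space in $\cT$ therefore pairs
its summands of type $U[i]$ with those of type $U[1-2r-i]$. As $1-2r$ is odd, it is hyperbolic.
Thus $W^{0}(\cT)=0$, and $W^{0}(\cD)\to W(P)$ is onto.

\smallbreak

We have $W^{0}(\cA_{0})=W(F)$, which finishes the case $r=1$. For $r=2$ it remains to show that
$W^{0}(\cD/\cA_{0})=0$. Since $\Hom(\cA_{1},\cA_{0})=0=\Hom(\cA_{1},\cA_{-1})$, the images of
$\cA_{-1}$ and $\cA_{1}$ form a semiorthogonal decomposition of $\cD/\cA_{0}$, and the duality
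exchanges them. Let $(M,\varphi)$ be a symmetric space in this category, and let
$N\xrightarrow{a}M\to N'$ be its decomposition triangle, with $N\in\cA_{1}$ and $N'\in\cA_{-1}$.
The dual triangle is the decomposition triangle of $M^{\vee}$. By uniqueness of such triangles,
$\varphi$ identifies $M\to N'$ with $a^{\vee}\varphi:M\to N^{\vee}$. The connecting map is
determined by the other two maps, because $\Hom(N[1],N^{\vee})=0$, and so it is symmetric. Hence
$N$ is a Lagrangian of $M$.
\end{proof}
\end{para}

\begin{para}
\label{Theta}
{\bf An invariant for conics.}
Let $C$ be a smooth conic over $F$ without rational points. Fix a closed point $z$ of degree two and
a uniformizer $\pi$ at $z$, and define
$$
\theta_{C}\, :=\,\cores_{F(z)/F}\circ\, s_{\pi}\, :\; H^{n}(F(C))\,\too\, H^{n}(F)\, .
$$
On unramified classes this is the pairing with the anticanonical divisor $z$.
\end{para}

\begin{para}
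\label{ConicLem}
{\bf Lemma.}
{\it
\begin{itemize}
\item[(i)]
If $q\in I^{n}_{\nr}(C)$ then $\theta_{C}(e_{n}(q))=0$.

\smallbreak

\item[(ii)]
Let $\beta\in\Br(F)$ with $2\beta_{F(C)}=0$, and let $a\in H^{n-2}(F)$. Then $2\beta\in H^{2}(F)$
and $\theta_{C}(\beta_{F(C)}\cup a)=(2\beta)\cup a$.
\end{itemize}
}

\begin{proof}
By Lemma~\ref{SBLem} the class $q$ comes from some $q_{0}\in W(F)$, so $s_{\pi}(q)=(q_{0})_{F(z)}$.
Choose a nonzero linear form $s:F(z)\to F$ with $s(1)=0$. Then $s_{\ast}\langle 1\rangle$ is
hyperbolic, and $s_{\ast}(s_{\pi}(q))=q_{0}\cdot s_{\ast}\langle 1\rangle=0$. Since
$s_{\pi}(q)\in I^{n}(F(z))$, we get $\theta_{C}(e_{n}(q))=e_{n}(s_{\ast}s_{\pi}(q))=0$
from~\ref{Notation}~(i).

\smallbreak

For (ii), the class $\beta_{F(C)}$ specializes to $\beta_{F(z)}\in H^{2}(F(z))$, whose corestriction
is $2\beta$. Now apply the projection formula.
\end{proof}
\end{para}

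\bigbreak

\section{The unramified Milnor question}

\begin{para}
\label{Elliptic}
{\bf A power of an elliptic curve.}
In this section we assume that $k$ is not algebraic over a finite field. Then $k$ has a nontrivial
valuation $v$ of residue characteristic $\neq 2$. Choose $\lambda\in k^{\times}$ with
$v(\lambda)>0$, and let $E$ be the elliptic curve
$$
y^{2}\, =\, u(u-1)(u-\lambda)
$$
with origin $O$. Choose $R\in E(k)$ with $4R=(0,0)$, and a function $g$ with
$\divi g=8([R]-[O])$. Since $\divi u=2([(0,0)]-[O])$, the quotient $g/u$ is a square in $k(E)$.

\smallbreak

Fix $n\geq 2$, and put $B:=E^{n}$ and $K:=k(B)$. Let $u_{i},g_{i}\in K$ be the pull-backs of $u,g$
from the $i$-th factor. For $N=2,4,8$ let $\beta_{N}\in\Br(K)$ be the class of the symbol algebra
$(g_{1},g_{2})_{N}$ of degree $N$. Then
$$
2\beta_{8}=\beta_{4}\, ,\qquad 2\beta_{4}=\beta_{2}=(g_{1})\cup(g_{2})\, .
$$
The divisors of the $g_{i}$ are divisible by $8$. So the classes $(g_{i})$ are unramified on $B$,
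and $(g_{1},g_{2})_{N}$ extends to an Azumaya algebra of degree $N$ on $B$. Let $X_{N}\to B$ be its
Severi--Brauer scheme. This is a smooth projective variety of dimension $n+N-1$.

\smallbreak

For $N=2,4$ the pull-back of $\beta_{2N}$ to $X_{N}$ is killed by $2$. We obtain classes
$$
\alpha_{N}\, :=\,(\beta_{2N})_{k(X_{N})}\cup(g_{3})\cup\cdots\cup(g_{n})\,\in\,
H^{n}_{\nr}(X_{N})\, .
$$

\medbreak

The following is a form of Gabber's degeneration argument~\cite[Appendice]{CT02}.
\end{para}

\begin{para}
\label{SymbolLem}
{\bf Lemma.}
{\it Let $K':=K(\sqrt{g_{1}})$. The symbols $(g_{1})\cup\cdots\cup(g_{n})\in H^{n}(K)$ and
$(\sqrt{g_{1}})\cup(g_{2})\cup\cdots\cup(g_{n})\in H^{n}(K')$ are nonzero.}

\begin{proof}
Order $\Gamma:=v(k^{\times})\oplus\Z^{n}$ lexicographically, so that the basis vectors
$\varepsilon_{i}$ of $\Z^{n}$ satisfy $0<\varepsilon_{i}<v(\lambda)$. Extend $v$ to the monomial
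valuation $w$ on $k(u_{1},\ldots ,u_{n})$ with $w(u_{i})=\varepsilon_{i}$. The elements
$$
u_{i}(u_{i}-1)(u_{i}-\lambda)\, =\, -u_{i}^{2}(1-u_{i})(1-\lambda/u_{i})
$$
are squares in the henselization. Hence $w$ extends to $K$ with the same value group $\Gamma$. The
group $v(k^{\times})$ is divisible, and $w(g_{i})\equiv\varepsilon_{i}$ modulo $2\Gamma$. So the
$w(g_{i})$ form a basis of $\Gamma/2\Gamma$.

\smallbreak

For a field with a valuation $w$ and value group $\Gamma$, the rule
$\{a_{1},\ldots ,a_{n}\}\mapsto w(a_{1})\wedge\cdots\wedge w(a_{n})$ defines a homomorphism from
$K^{M}_{n}/2\simeq H^{n}$ to $\Lambda^{n}(\Gamma/2\Gamma)$. Indeed, $w(a)$ and $w(1-a)$ are equal
unless one of them is zero. This proves the first assertion.

\smallbreak

The extension of $w$ to $K'$ has value group $\Gamma'=\Gamma+\Z\cdot\frac{1}{2}w(g_{1})$. The
elements $\frac{1}{2}w(g_{1})$, $w(g_{2}),\ldots ,w(g_{n})$ form a basis of $\Gamma'/2\Gamma'$, which
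proves the second.
\end{proof}
\end{para}

\begin{para}
\label{MilnorThm}
{\bf Theorem.}
{\it Let $k$ be an algebraically closed field of characteristic $\neq 2$ which is not algebraic
over a finite field, and let $n,d\geq 0$. The map $e_{n}:I^{n}_{\nr}(X)\to H^{n}_{\nr}(X)$ is
surjective for all smooth projective $k$-varieties $X$ of dimension $d$ if and only if $n\leq 1$ or
$n\geq d$.}

\begin{proof}
The case $n=0$ is clear. If $(a)\in H^{1}_{\nr}(X)$ then $\pf{a}$ is unramified. For $n>d$ the
target is zero. Let $n=d$, and let $q\in I^{d}(k(X))$ have unramified invariant $e_{d}(q)$. At each
point $x$ of codimension one we have $\partial_{x}q\in I^{d}(k(x))$, and this group is zero because
$k(x)$ is a $C_{d-1}$-field. So $q$ is unramified.

\smallbreak

Now let $n\geq 2$ and $d=n+1$. Suppose that $\alpha_{2}=e_{n}(q)$ with $q\in I^{n}_{\nr}(X_{2})$.
The generic fiber of $X_{2}\to B$ is a conic $C$ over $K$, and it has no rational point since
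$\beta_{2}\neq 0$ by Lemma~\ref{SymbolLem}. Its closed points have codimension one in $X_{2}$, so
$q\in I^{n}_{\nr}(C)$. Lemma~\ref{ConicLem} gives
$$
0\, =\,\theta_{C}(\alpha_{2})\, =\,(2\beta_{4})\cup(g_{3})\cup\cdots\cup(g_{n})\, =\,
(g_{1})\cup\cdots\cup(g_{n})\, ,
$$
which contradicts Lemma~\ref{SymbolLem}. For $d>n+1$ the same argument applies to
$X_{2}\times\PP^{d-n-1}$, because the symbol stays nonzero over purely transcendental extensions
of~$K$.
\end{proof}
\end{para}

\begin{para}
\label{TwistedThm}
{\bf Theorem.}
{\it Let $k$ be as in Theorem~\ref{MilnorThm}, $n\geq 2$ and $d\geq n+3$. There is a smooth
projective $k$-variety $X$ of dimension $d$ such that
$$
\sum_{L\in\Pic X}e_{n}\big(I^{n}_{\nr}(X,L)\big)\,\neq\, H^{n}_{\nr}(X)\, .
$$
}

\begin{proof}
We treat $X=X_{4}$. Larger dimensions are obtained as before, by multiplying $B$ and $X_{4}$ with a
projective space.

\smallbreak

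Let $P$ be the generic fiber of $X\to B$. Over $K'$ the class $\beta_{4}$ becomes the nonzero
quaternion class $(\sqrt{g_{1}})\cup(g_{2})$. Hence $P':=P_{K'}$ contains the corresponding conic
$C$, embedded as a form of a line. The local ring $\cO$ of $P'$ at the generic point of $C$ is
regular of dimension two. Specializing twice, along a regular system of parameters of $\cO$, we get
ring homomorphisms
$$
\sigma\, :\; W(K'(P))\too W(K'(C))\, ,\qquad\sigma\, :\; H^{\ast}(K'(P))\too H^{\ast}(K'(C))\, .
$$
They commute with the $e_{n}$, and on classes defined over $\cO$ they are restriction to the residue
field. Define a homomorphism
$$
\Theta\, :\; H^{n}_{\nr}(X)\too H^{n}(K')\, ,\qquad
\alpha\longmapsto\theta_{C}\big(\sigma(\alpha_{K'(P)})\big)\, .
$$
By Lemmas~\ref{ConicLem}~(ii) and~\ref{SymbolLem},
$$
\Theta(\alpha_{4})\, =\,(2\beta_{8})_{K'}\cup(g_{3})\cup\cdots\cup(g_{n})\, =\,
(\sqrt{g_{1}})\cup(g_{2})\cup\cdots\cup(g_{n})\,\neq\, 0\, .
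$$
So it suffices to show that $\Theta(e_{n}(q))=0$ for every $L$ and every $q\in I^{n}_{\nr}(X,L)$.

\smallbreak

Pull $L$ and $q$ back to $P'$, and rescale $q$ so that the chosen rational section of $L$ is a
generator at the generic point of $C$. Let $c$ be a closed point of $C$. Passing to a generator of
$L$ at $c$ multiplies $q$ by a unit of $\cO$. The resulting class is unramified on
$\Spec\cO_{P',c}$, and so it comes from $W(\cO_{P',c})$ by~\ref{Unramified}. Its image under
$\sigma$ then comes from $W(\cO_{C,c})$. This shows that $\sigma(q)\in I^{n}_{\nr}(C,L|_{C})$.

\smallbreak

The class $\beta_{4}\in\Br(K)$ has order four, so $\Pic P$ is generated by $\cO(4)$. Thus the degree
of $L|_{C}$ is divisible by four, and $L|_{C}$ is the square of a power of the canonical bundle of
$C$. Therefore $e_{n}(\sigma(q))\in e_{n}(I^{n}_{\nr}(C))$, and Lemma~\ref{ConicLem}~(i) gives
$\Theta(e_{n}(q))=0$.
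\end{proof}
\end{para}

\bigbreak

\section{Construction of a rationally connected variety with trivial unramified Witt ring and
nontrivial Brauer group}

\begin{para}
\label{Surfaces}
{\bf Function fields of surfaces.}
From now on $k=\C$, and $K$ denotes the function field of a complex surface. Every finite extension
$F$ of $K$ is a $C_{2}$-field. Hence $I^{3}(F)=0$, and $e_{2}:I^{2}(F)\to\Br(F)[2]$ is bijective.
All Albert forms over $F$ are isotropic, so two quaternion algebras have a common quadratic
splitting field. It follows that every class of order two is a quaternion class, and that every
class of order four has index four.

\smallbreak

We fix a quaternion division algebra $Q$ over $K$, and a central simple $K$-algebra $A$ whose degree
and exponent are both equal to $m\in\{2,4\}$. We assume that
\begin{equation}
\label{Independent}
[Q]\,\notin\,\langle [A]\rangle\, .
\end{equation}
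Put $C:=\SB(Q)$, $P:=\SB(A)$, $V:=C\times_{K}P$, and $F:=K(C)$. The field $F$ is $C_{3}$. So
$I^{4}(F)=0$, and $e_{3}$ is injective on $I^{3}(F)$. We write $K_{v}$ for the residue field of a
closed point $v$ of $C$.
\end{para}

\begin{para}
\label{H3Lem}
{\bf Lemma.}
{\it A class in $H^{3}(F,\Z/m)$ with zero residue at all closed points of $C$ is zero.}

\begin{proof}
Consider first the coefficients $\Z/2$, and write the class as $e_{3}(q)$ with $q\in I^{3}(F)$.
Then $\partial_{v}q\in I^{3}(K_{v})=0$ for all $v$. By Lemma~\ref{SBLem}, $q$ comes from some
$q_{0}\in W(K)$. This class has even rank, and it has trivial discriminant because $K$ is
algebraically closed in $F$. Moreover $e_{2}(q_{0})\in\{0,[Q]\}$. So $q_{0}$ is zero or the norm
form of $Q$, and $q=0$.

\smallbreak

An unramified class with coefficients $\Z/4$ reduces to zero modulo two by the first case. It is
therefore $\iota(\alpha)$ for some $\alpha\in H^{3}(F)$. Since $\Br(K_{v})[2]\to\Br(K_{v})[4]$ is
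injective, $\alpha$ is unramified, hence zero.
\end{proof}
\end{para}

\begin{para}
\label{ProductProp}
{\bf Proposition.}
{\it The map $W(K)\to W_{\nr}(V)$ is surjective.}

\begin{proof}
Let $q\in W_{\nr}(V)$. Lemma~\ref{SBLem}, applied to the generic fiber $P_{F}$ of $V\to C$, gives
$q_{1}\in W(F)$ with image $q$. For each closed point $v$ of $C$ the residue of $q$ along
$\{v\}\times P$ vanishes, so $\partial_{v}q_{1}$ dies over $K_{v}(P)$. As $K_{v}$ is algebraically
closed in $K_{v}(P)$, it follows that
\begin{equation}
\label{ResidueEq}
\partial_{v}q_{1}\in I^{2}(K_{v})\qquad\text{and}\qquad
e_{2}(\partial_{v}q_{1})\, =\, r_{v}\,[A_{K_{v}}]
\end{equation}
for integers $r_{v}$, almost all of them zero. We may subtract elements of $W(K)$ from $q_{1}$ and
$q$, and this does not affect~\eqref{ResidueEq}.

\medbreak

We first move $q_{1}$ into $I^{3}(F)$. We can assume that it has even rank. By~\eqref{ResidueEq} its
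discriminant has even valuation everywhere on $C$. Since $\Pic C$ is torsion free, the discriminant
is a constant times a square. So we can assume that $q_{1}\in I^{2}(F)$.

\smallbreak

Again by~\eqref{ResidueEq}, $e_{2}(q_{1})$ lies in $\Br(C)$. The Hochschild--Serre spectral sequence
shows that $\Br(K)\to\Br(C)$ is onto. Thus $e_{2}(q_{1})=\beta_{F}$ for some $\beta\in\Br(K)$ with
$2\beta\in\langle [Q]\rangle$. Now use the other projection of $V$. Its generic fiber is the conic
$C_{K(P)}$, which has no rational point by~\eqref{Independent}, and $q\in I^{2}_{\nr}(C_{K(P)})$.
Both parts of Lemma~\ref{ConicLem} together give $2\beta_{K(P)}=0$. So
$$
2\beta\,\in\,\langle [Q]\rangle\cap\langle [A]\rangle\, =\, 0\, .
$$
Subtracting the element of $I^{2}(K)$ with invariant $\beta$, we obtain $q_{1}\in I^{3}(F)$.

\medbreak

Next we compute $e_{3}(q_{1})$. Let $\xi$ be its image in $H^{3}(F,\Z/m)$, and consider the divisor
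$Z:=\sum r_{v}v$ on $C$. The corestrictions of the residues of $\xi$ add up to zero by the
reciprocity law. This says that $\deg(Z)\,[A]=0$, so $m$ divides $\deg Z$.

\smallbreak

Let $D$ be the quaternion algebra with class $\frac{m}{2}[A]$. A common quadratic splitting field of
$Q$ and $D$ is the residue field of a closed point $v_{0}$ of $C$. Since
$\frac{m}{2}[A_{K_{v_{0}}}]=0$, we may change $r_{v_{0}}$ by any multiple of $m/2$, which changes
$\deg Z$ by any multiple of $m$. So we can assume that $\deg Z=0$, and then $Z$ is principal. Hence
there is $f\in F^{\times}$ such that $\xi$ and $(f)\cup[A]$ have the same residues. By
Lemma~\ref{H3Lem},
\begin{equation}
\label{XiEq}
\xi\, =\,(f)\cup[A]\qquad\text{in }H^{3}(F,\Z/m)\, .
\end{equation}

\medbreak

We claim that $q_{1}$ dies over $F(P)$, which will finish the proof. If $m=2$ then~\eqref{XiEq} and
the injectivity of $e_{3}$ show that $q_{1}$ is the product of $\pf{f}$ and the norm form of $A$,
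and the claim is clear.

\smallbreak

Let $m=4$. Then $0=2\xi=\iota\big((f)\cup[D]\big)$, so $(f)\cup[D]=0$ in $H^{3}(F)$
by~\ref{Notation}~(iii). Thus the product of $\pf{f}$ and the norm form of $D$ is hyperbolic, and
$f$ is the reduced norm of some $w\in D_{F}^{\times}$. The algebra $D_{F}$ is a division algebra
by~\eqref{Independent}. Let $F'$ be a maximal subfield containing $w$, so that $N_{F'/F}(w)=f$.

\smallbreak

The algebra $A_{F'}$ has degree four and exponent at most two. By Albert's theorem it is a
biquaternion algebra. Let $\varphi\in I^{2}(F')$ be its Albert form. This form has invariant
$[A_{F'}]$, and it becomes hyperbolic over every splitting field of $A_{F'}$. Choose a nonzero
linear form $s:F'\to F$ and put
$$
q_{2}\, :=\, s_{\ast}\big(\pf{w}\cdot\varphi\big)\,\in\, I^{3}(F)\, .
$$
In $H^{3}(F,\Z/4)$ we have
$$
\iota\big(e_{3}(q_{2})\big)\, =\,\cores_{F'/F}\big((w)\cup[A_{F'}]\big)\, =\,(f)\cup[A]\, =\,\xi\, .
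$$
As $\iota$ and $e_{3}$ are injective, $q_{1}=q_{2}$. Finally, $F'\otimes_{F}F(P)=F'(P)$ is a field
which splits $A$, and the transfer commutes with this base change. Hence $q_{2}$ dies over $F(P)$.
\end{proof}
\end{para}

\begin{para}
\label{Models}
{\bf Projective models.}
Suppose now that $K=\C(S)$ for a simply connected smooth projective surface $S$. By resolution of
singularities there is a smooth projective variety $X$ with a morphism $X\to S$ whose generic fiber
is $V$. Define
$$
G\, :=\,\big\{\gamma\in\Br(K)\,\big|\;\partial_{\Gamma}\gamma\in
\langle\partial_{\Gamma}[Q],\partial_{\Gamma}[A]\rangle
\text{ for all irreducible curves }\Gamma\subset S\big\}\, ,
$$
where the residues are taken in $H^{1}(\C(\Gamma),\Q/\Z)$.
\end{para}

\begin{para}
\label{ModelLem}
{\bf Lemma.}
{\it
\begin{itemize}
\item[(i)]
Every element of $\Br(X)$ comes from $\Br(K)$, and every $\gamma\in\Br(K)$ which becomes unramified
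on $X$ lies in $G$.

\smallbreak

\item[(ii)]
If $G[2]\subseteq\langle [Q],[A]\rangle$ then $W_{\nr}(X)=W(\C)=\Z/2$.
\end{itemize}
}

\begin{proof}
The variety $V$ is geometrically a product of two projective spaces, with trivial Galois action on
the Picard group. So $\Br(K)\to\Br(V)$ is onto, and $\Br(X)\subseteq\Br(V)$.

\smallbreak

Fix a curve $\Gamma$. Let $M$ be the unramified extension of the completion of $K$ at $\Gamma$ whose
residue field is the abelian extension of $\C(\Gamma)$ defined by $\partial_{\Gamma}[Q]$ and
$\partial_{\Gamma}[A]$. This residue field has trivial Brauer group by Tsen's theorem, so the residue
map is injective on $\Br(M)$. Hence $M$ splits $Q$ and $A$, and $V$ has an $M$-point. As $X$ is
proper, this point extends to a morphism $\Spec\cO_{M}\to X$.

\smallbreak

Let $\gamma\in\Br(K)$ become unramified on $X$. The resulting element of $\Br(X)$ agrees with
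$\gamma$ on $V$. Pulling it back to $\Spec\cO_{M}$ we see that $\gamma_{M}$ is unramified. So
$\partial_{\Gamma}\gamma$ dies in the residue field of $M$, which proves~(i).

\smallbreak

The same argument shows that a class $(a)\in H^{1}(K)$ which becomes unramified on $X$ has even
valuation at every $\Gamma$. Since $S$ is simply connected, $a$ is then a square.

\smallbreak

For (ii) let $q\in W_{\nr}(X)$ have even rank. By Proposition~\ref{ProductProp} it comes from some
$q_{0}\in I(K)$. By what we just showed, $q_{0}\in I^{2}(K)$ and $\gamma:=e_{2}(q_{0})\in G[2]$.
By~\ref{Surfaces}, $q_{0}$ is the norm form of a quaternion algebra with class $\gamma$. This algebra
is split by $\C(X)$ by assumption, so $q=0$.
\end{proof}
\end{para}

\begin{para}
\label{MainThm}
{\bf Theorem.}
{\it There is a rationally connected smooth projective complex variety $X$ of dimension six with
$$
\Br(X)\,\simeq\,\Z/2\qquad\text{and}\qquad W_{\nr}(X)\, =\, W(\C)\, .
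$$
}

\begin{proof}
Let $S$ be the blow-up of $\PP^{2}$ in the nine base points of a general pencil of cubics. Let
$E_{1},E_{2}\subset S$ be two smooth fibers of the resulting elliptic fibration. They are disjoint.
Choose classes $\chi_{i}\in H^{1}(E_{i},\Q/\Z)$ of order four.

\smallbreak

We have $\Br(S)=0$, and $S$ is simply connected. By the exact sequence of Artin and
Mumford~\cite[Thm.~1]{AM72}, an element of $\Br(K)$ is determined by its residues, and any finite
family of unramified classes on smooth curves of $S$ occurs as a family of residues. So there are
classes $\gamma_{1},\gamma_{2}\in\Br(K)$ such that $\gamma_{i}$ has residue $\chi_{i}$ on $E_{i}$ and
is unramified elsewhere. They generate a group isomorphic to $(\Z/4)^{2}$.

\smallbreak

By~\ref{Surfaces} there are a quaternion algebra $Q$ and an algebra $A$ of degree four with
$$
[Q]\, =\, 2\gamma_{1}\, ,\qquad [A]\, =\,\gamma_{1}+\gamma_{2}\, .
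$$
They satisfy~\eqref{Independent}. Let $X$ be a model as in~\ref{Models}. It has dimension $2+1+3=6$.
The surface $S$ is rational and the general fiber of $X\to S$ is $\PP^{1}\times\PP^{3}$, so $X$ is
rationally connected by~\cite{GHS03}.

\smallbreak

The group $\langle\partial_{\Gamma}[Q],\partial_{\Gamma}[A]\rangle$ is $\langle\chi_{i}\rangle$ for
$\Gamma=E_{i}$, and zero for all other curves. Hence $G=\langle\gamma_{1},\gamma_{2}\rangle$. Its
$2$-torsion is generated by $2\gamma_{1}=[Q]$ and $2\gamma_{2}=2[A]-[Q]$. So $W_{\nr}(X)=W(\C)$ by
Lemma~\ref{ModelLem}~(ii).

\smallbreak

The kernel of $\Br(K)\to\Br(\C(X))$ is $\langle [Q],[A]\rangle$. This subgroup has index two in $G$
and does not contain $\gamma_{1}$. By Lemma~\ref{ModelLem}~(i) it remains to check that $\gamma_{1}$
becomes unramified on $X$. It extends to the preimage of $S\setminus E_{1}$. Over $\C(X)$ it equals
$-\gamma_{2}$, so it also extends to the preimage of $S\setminus E_{2}$. These two open sets cover
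$X$.
\end{proof}
\end{para}

\begin{para}
\label{Fourfold}
{\bf Example.}
Without rational connectedness, dimension four is enough. Let $S$ be a K3 surface of Picard number
$20$, so that $\Br(S)\simeq(\Q/\Z)^{2}$. Let $Q$ and $A$ be quaternion algebras whose classes form a
basis of $\Br(S)[2]$, and let $X$ be as in~\ref{Models}. Then $G=\Br(S)$, and Lemma~\ref{ModelLem}
gives
$$
W_{\nr}(X)\, =\, W(\C)\, ,\qquad\Br(X)\, =\,\Br(S)/\Br(S)[2]\,\simeq\,(\Q/\Z)^{2}\, .
$$
\end{para}

\begin{para}
\label{FinalRem}
{\bf Remarks.}
(i) No rationally connected threefold $X$ is a counterexample to the Milnor question. By
Theorem~\ref{MilnorThm} only $n=2$ has to be considered. If $q\in I^{2}(\C(X))$ has unramified
Clifford invariant, then its residues lie in the groups $I^{2}(\C(x))\simeq H^{2}(\C(x))$, and they
form a cocycle in the Gersten complex of the Zariski sheaf $\cH^{3}(\Z/2)$. If this cocycle is a
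boundary, then $q$ can be corrected by an element of $I^{3}(\C(X))$ to an unramified class. By the
Bloch--Ogus spectral sequence~\cite{BO74}, $H^{1}(X,\cH^{3}(\Z/2))$ is the quotient of
$H^{4}(X,\Z/2)$ by the classes of curves. This quotient is zero, because $H^{5}(X,\Z)=0$ and
$H^{4}(X,\Z)$ is generated by classes of curves, by Voisin's theorem~\cite{Vs06}. So the least
dimension possible in Theorem~\ref{MainThm} is $4$, $5$ or $6$. We do not know which.

\smallbreak

(ii) We do not claim that the bound $d\geq n+3$ in Theorem~\ref{TwistedThm} is optimal. We also do
not claim that the unramified Witt ring of the variety in Theorem~\ref{MainThm} stays trivial over
all field extensions of $\C$. The proof of Proposition~\ref{ProductProp} uses that $K$ is a
$C_{2}$-field.
\end{para}

\bigbreak

\end{document}
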